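\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Areg}{\mathbb{A}^I_{\mathrm{reg}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
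\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}

\title[Lusztig varieties in Kac--Moody type]
{Lusztig varieties, degenerations, and subdivisions\\ in Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson, Sanchez and Sherman-Bennett degenerated the Lusztig variety of a general torus element, inside a finite-dimensional flag variety, to a reduced union of Richardson varieties. We prove their theorem for every Kac--Moody group and in every characteristic, working in Kashiwara's thick flag scheme. We also replace genericity by a necessary and sufficient condition: the Lusztig variety must have the expected dimension. In finite type this criterion applies to all elements of the group. The special fiber is Cohen--Macaulay, and for regular torus elements the degeneration is Gr\"obner on each standard chart, after a change of coordinates. We deduce class formulas, and prove their conjecture that Kac--Moody permutahedra are subdivided by Bruhat interval polytopes.
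\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $G$ be a reductive group with Borel subgroup $B$, maximal torus $T$ and Weyl group $W$. For $x\in G$ and $w\in W$, the \defn{Lusztig variety} $\calY_w(x)$ consists of the flags $F\in G/B$ such that $xF$ and $F$ have relative position at most $w$. These varieties underlie the theory of character sheaves, and they include the permutahedral variety and the regular Hessenberg varieties of type $A$. Anderson--Tymoczko \cite{AT10} and Kim \cite{Kim20} wrote the classes of regular semisimple Hessenberg and Lusztig varieties as sums of classes of Richardson varieties $X_y^z$. For the type $A$ permutahedral variety, Harada--Horiguchi--Masuda--Park \cite{HHMP19} found a matching dissection of the permutahedron into Bruhat interval polytopes $\Pi_y^z$, and Lian \cite{Lia24} found a matching degeneration.

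Knutson, Sanchez and Sherman-Bennett unified these results. Call a product $uv$ \defn{length-additive} if $\ell(uv)=\ell(u)+\ell(v)$, and consider the reduced union
\[
\calX_w:=\bigcup\,\{X_u^{uw^{-1}} : u\in W,\ uw^{-1}\text{ length-additive}\}.
\]

\begin{theorem}[{\cite[Theorems A and C]{KSS26}}]\label{thm:prior}
If $t\in T$ is sufficiently general, then $\calY_w(t)$ degenerates to $\calX_w$ inside $G/B$, and the two have the same equivariant $K$-class. If $c$ is a Coxeter element, then the polytopes $\Pi_u^{uc}$ with $uc$ length-additive subdivide the $W$-permutahedron.
\end{theorem}

Their proof intersects a degeneration of a $G$-orbit closure $\Omega_w\subseteq (G/B)^2$ with the graph of $t$, and checks flatness by comparing $K$-classes. It uses Kleiman transversality, which requires a general $t$ and characteristic $0$, and it uses the projectivity of $G/B$. In \cite[\S7]{KSS26} the authors ask what survives for Kac--Moody groups. They conjecture that the subdivision does. They observe that the thin flag variety is too small to contain a permutahedral variety, mention the thick one as a possible remedy, and propose a degeneration of $\Omega_c$ as a likelier goal.

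In this paper we remove the three restrictions of genericity, characteristic and finite type. The conjecture and both proposals follow.

\subsection{Degenerations of Kac--Moody Lusztig varieties}

From now on $\kk$ is an algebraically closed field of any characteristic. The group $G$ is the Kac--Moody group of a generalized Cartan matrix indexed by a finite set $I$, not necessarily symmetrizable. Let $\bX$ be its thick flag scheme \cite{Kas89}, which is $G/B$ in finite type. It is covered by \defn{standard charts} $O_v$, $v\in W$, which are affine spaces, of infinite dimension if $W$ is infinite. Let $\Omega_w\subseteq\bX\times\bX$ be the closure of the $G$-orbit of $(wB,B)$. We define
\[
\calY_w(x):=\{F\in\bX : (xF,F)\in\Omega_w\},
\]
with the scheme structure of a preimage. The union $\calX_w$ is now locally finite, and may have infinitely many components.

An \defn{embedded degeneration} of $Z_1$ to $Z_0$ is a closed subscheme of $\bX\times\A^1$, flat over $\A^1$, with fibers $Z_1$ at $1$ and $Z_0$ at $0$. Call $t\in T$ \defn{regular} if $\gamma(t)\neq1$ for every root $\gamma$, real or imaginary. Put $q(t):=(\alpha_i(t)^{-1})_{i\in I}\in\A^I$, and write $q^\gamma=\prod q_i^{m_i}$ for $\gamma=\sum m_i\alpha_i$. The scheme
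\[
\Areg:=\Spec\kk[q_i : i\in I]\big[(1-q^\gamma)^{-1} : \gamma\text{ a positive root}\big]
\]
contains the origin, and it contains $q(t)$ for every regular $t$.

\begin{mainthm}\label{thm:A}
Let $w\in W$.
\begin{enumerate}
\item Let $t\in T$. There is a $T$-invariant embedded degeneration of $\calY_w(t)$ to $\calX_w$ if and only if $\dim\calY_w(t)=\ell(w)$. This holds for every regular $t$.
\item Let $G$ be of finite type and let $x\in G$. There is an embedded degeneration of $\calY_w(x)$ to $\calX_w$ if and only if $\dim\calY_w(x)=\ell(w)$. This holds for every regular $x$, semisimple or not.
\item There is a $T$-invariant closed subscheme of $\bX\times\Areg$, flat and locally of finite type over $\Areg$, with fiber $\calX_w$ at the origin and fiber $\calY_w(t)$ at $q(t)$ for each regular $t$. All its fibers are geometrically reduced and Cohen--Macaulay, of pure dimension $\ell(w)$.
\end{enumerate}
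\end{mainthm}

Part (2) applies, for example, to the Peterson variety of type $A$. The dimension condition can also hold at elements that are not regular, such as a noncentral $t\in SL_3$ with a repeated eigenvalue when $w$ is a Coxeter element. In infinite type we treat only elements of $T$.

The degeneration of Theorem~\ref{thm:prior} does not come from a torus action on $G/B$. The key point for us is that it does so \emph{locally}. On each standard chart, the family in (3) is isomorphic to a Gr\"obner degeneration of the finite-dimensional Schubert patch $X^w\cap O_e$ (Proposition~\ref{prop:local}). This replaces transversality and projectivity. We control the Gr\"obner limit by Frobenius splitting, and obtain a degeneration of $\Omega_w$ for every $w$ along the way (Theorem~\ref{thm:double}).

Since $\calY_w(t)$ may have infinite codimension, we state class formulas at the fixed points. For a $T$-stable closed subscheme $Z\subseteq\bX$, let $\ch_v Z$ be the formal character of $\kk[Z\cap O_v]$. In finite type these characters determine the class of $Z$ in $K^T_0(G/B)$, by localization. We write $y*x$ for the Demazure product.

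\begin{mainthm}\label{thm:B}
Let $t\in T$ satisfy $\dim\calY_w(t)=\ell(w)$. For every $v\in W$,
\[
\ch_v\calY_w(t)=\ch_v\calX_w=\sum(-1)^{\ell(w)-\ell(z)+\ell(y)}\ch_v X_y^z .
\]
The sum is over the finitely many pairs $y\leq v\leq z$ for which $w^{-1}$ is the least element of $\{x\in W : z\leq y*x\}$.
\end{mainthm}

For finite Weyl groups, an expansion with coefficients $\pm1$ was conjectured in \cite[Conjecture 2.14]{KSS26} and proved by Lin--Liu--Sun \cite{LLS26} using shellability. Theorem~\ref{thm:B} extends it to infinite Weyl groups, by a different argument.

\subsection{Subdivisions of Kac--Moody permutahedra}

Let $\beta$ be a real weight with $\langle\beta,\alpha_i^\vee\rangle>0$ for all $i$. The \defn{$W$-permutahedron} is $\Pi:=\conv(W\beta)$, and the \defn{Bruhat interval polytope} of $y\leq z$ is $\Pi_y^z:=\conv\{v\beta : y\leq v\leq z\}$. A \defn{Coxeter element} is a product of all the simple reflections, each taken once. The following result proves \cite[Conjecture 7.1]{KSS26}.

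\begin{mainthm}\label{thm:C}
Let $c$ be a Coxeter element. The polytopes $\Pi_u^{uc}$ with $uc$ length-additive are the maximal cells of a locally finite regular subdivision of $\Pi$. Its faces are the $\Pi_y^z$ with $y\leq z\leq y*c$.
\end{mainthm}

Here \defn{regular} means that the subdivision is induced by a height function on $W\beta$. In types $A$, $B$ and $C$, regularity was shown in \cite[\S\S5--6]{KSS26}.

In \S\ref{sec:double} we recall the thick flag scheme and degenerate $\Omega_w$. In \S\ref{sec:lusztig} we restrict that degeneration to the diagonal and prove Theorems~\ref{thm:A} and~\ref{thm:B}. In \S\ref{sec:subdiv} we specialize to Coxeter elements and prove Theorem~\ref{thm:C}.

\section{Degenerations of double Schubert varieties}\label{sec:double}

\subsection{Background}

We take $G$ to be the minimal Kac--Moody group over $\kk$, for a root datum in which the simple roots are linearly independent and fundamental weights exist. This costs nothing in finite type, because $\calY_w(x)$ depends only on the image of $x$ in the adjoint group. Let $r=|I|$, let $\rho$ be the sum of the fundamental weights, and let $\dot v\in G$ be a lift of $v\in W$. Let $\eta_i:\mathbb{G}_a\to G$ be the root subgroup of $-\alpha_i$. For a word $\bi=(i_1,\dots,i_m)$ put $\eta_\bi(a)=\eta_{i_1}(a_1)\cdots\eta_{i_m}(a_m)$. The Demazure product is monotone in each argument, and $y*x=ux$ for some $u\leq y$ with $ux$ length-additive.

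We use the following facts, which hold for any generalized Cartan matrix and in any characteristic.

\begin{itemize}
\item[(F1)] (\cite{Mat89}, \cite[\S3]{Rou16}.) Let $N$ be the negative pro-unipotent group scheme. Its coordinate ring, graded by height, is the graded dual of the hyperalgebra generated by the divided powers $f_i^{(m)}$. The conjugate $N_v=\dot vN\dot v^{-1}$ has closed subgroups $N_v^+\subseteq B$ and $N_v^-\subseteq N$, attached to its positive and its negative roots, and $\dim N_v^+=\ell(v)$. Multiplication in either order is an isomorphism $N_v^+\times N_v^-\to N_v$. Each $\kk[N_v^\pm]$ is a polynomial ring on $T$-eigenfunctions, indexed by the roots of $N_v^\pm$ with multiplicity.

\item[(F2)] (\cite{Kas89}, \cite[\S1]{Kat20}.) The scheme $\bX$ is integral and has compatible actions of $G$ and $TN$. Its $T$-fixed points are indexed by $W$, and we denote them by the same letters. The stabilizer of $e$ in $G$ is $B$. The orbit map identifies $N_v$ with an open subscheme $O_v=N_v\cdot v$. The cells $C^v:=N_v^+\cdot v=B\cdot v$ and $C_v:=N_v^-\cdot v=N\cdot v$ have closures
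\[
X^v=\bigsqcup_{y\leq v}C^y,\qquad X_v=\bigsqcup_{y\geq v}C_y,\qquad\text{and}\qquad X_e=\bX .
\]
For each dominant $\lambda$ there is a line bundle $\calL_\lambda$ whose sections form the graded dual of the maximal integrable module of highest weight $\lambda$. Equivalently, restriction to $O_e$ gives
\begin{equation}\label{eq:sections}
H^0(\bX,\calL_\lambda)=\{f\in\kk[N] : \deg_a f(n\,\eta_i(a))\leq\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\}.
\end{equation}
The extremal sections $p_{v\lambda}$ satisfy $p_{v\lambda}p_{v\mu}=p_{v(\lambda+\mu)}$. For $\lambda$ regular dominant, $\bX=\Proj\bigoplus_dH^0(\bX,\calL_{d\lambda})$ and $O_v=\{p_{v\lambda}\neq0\}$.

\item[(F3)] (\cite{Mat88,Mat89}; over $\CC$ see also \cite[Chapter VIII]{Kum02}.) The Schubert variety $X^v$ is projective, normal and Cohen--Macaulay. If $\bi$ has Demazure product $v$, the Bott--Samelson variety has a surjection $\pi:BS_\bi\to X^v$, which is birational when $\bi$ is reduced. Its anticanonical bundle is $\calO(\sum D_j)\otimes\pi^*\calL_\rho$, where $D_j$ is the divisor obtained by omitting the $j$th letter. Schubert varieties, and the actions of $T$ and the real root subgroups on their union, are defined over $\ZZ$.
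\end{itemize}

The coefficients of $\eta_\bi^*f$ are the pairings of $f\in\kk[N]$ with the monomials $f_{i_1}^{(e_1)}\cdots f_{i_m}^{(e_m)}$. Hence $\eta_\bi^*$ is injective in degrees at most $h$ once $\bi$ contains every word of length $h$ as a subword. In particular the points $\eta_\bi(a)$, over all $\bi$ and $a$, are dense in $N$.

A cocharacter of $T$ grades $\kk[O_v]$ positively, with finite-dimensional pieces. So a $T$-stable closed subset meets $O_v$ if and only if it contains $v$.

The torus $T$ acts on $\bX$, and by conjugation on $N_v$, through the surjection $T\to\Gm^I$, $t\mapsto q(t)$. We write $qx$ and ${}^qn$ for the actions of $q\in\Gm^I$. Thus $q$ scales the coordinates of a root $\gamma$ by $q^{-\gamma}$. It follows that
\[
{}^qb\quad(b\in N)\qquad\text{and}\qquad{}^{q^{-1}}a\quad(a\in N_v^+)
\]
extend to morphisms defined for all $q\in\A^I$, and both take the value $1$ at $q=0$.

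\subsection{Richardson and double Schubert varieties}

The \defn{Richardson variety} $X_y^z$ is $X_y\cap X^z$ with its reduced structure. Its fixed points form the interval $[y,z]$. The next lemma is standard, and we recall the argument, which rests on \cite[Lemma A.4]{KL79}.

\begin{lemma}\label{lem:richardson}
For $y\leq z$, both $X^z\cap C_y$ and $X_y^z$ are irreducible of dimension $\ell(z)-\ell(y)$.
\end{lemma}

\begin{proof}
For $v\in[y,z]$ we have $X^z\cap O_v\cong N_v^+\times(X^z\cap C_v)$ and $X_y\cap O_v\cong N_v^-\times(X_y\cap C^v)$. So both slices are irreducible, and the first has dimension $\ell(z)-\ell(v)$. This gives the dimension of $X_y^z=\bigsqcup_vX^z\cap C_v$.

Write $n\in N_v$ as $b'a=a'b$ with $a,a'\in N_v^+$ and $b,b'\in N_v^-$. The map $n\mapsto(a,b)$ is an isomorphism, since $ba^{-1}=a'^{-1}b'$ determines $a'$ and $b'$. It takes $X_y^z\cap O_v$ onto the product of the two slices, so this chart of $X_y^z$ is irreducible. The charts of a Bruhat cover overlap along the $T$-stable curve joining its two elements. Hence $X_y^z$ is irreducible.
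\end{proof}

By density, the \defn{double Schubert variety} $\Omega_w$ is stable under the diagonal action of every $N_v$. Swapping the factors turns it into $\Omega_{w^{-1}}$.

\begin{lemma}\label{lem:omega}
The scheme $\Omega_w$ is integral, and
\[
\Omega_w\cap(O_v\times\bX)=\{(nv,\ n\dot vx) : n\in N_v,\ x\in X^{w^{-1}}\}\cong N_v\times X^{w^{-1}} .
\]
\end{lemma}

\begin{proof}
We may take $v=e$. The right side is an integral closed subscheme of $O_e\times\bX$. By the Birkhoff decomposition, the part of the orbit $G\cdot(e,w^{-1})$ over $O_e$ consists of the pairs $(ne,nx)$, where $x\in C^{w^{-1}}$ and $n$ lies in the group generated by the negative real root subgroups. These pairs are dense in the right side. Integrality follows because any two charts $O_v$ meet.
\end{proof}

Define the integral scheme
\[
\tOm_w:=\overline{\{(x_1,x_2,q) : q\in\Gm^I,\ (qx_1,x_2)\in\Omega_w\}}\subseteq\bX\times\bX\times\A^I .
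\]
It is stable under the diagonal action of $T$. It is also stable under the following actions of $b\in N_v^-$, $a\in N_v^+$ and $\tau\in\Gm^I$, as one checks over $\Gm^I$:
\begin{equation}\label{eq:actions}
(x_1,x_2,q)\longmapsto(bx_1,\ {}^qb\,x_2,\ q),\qquad({}^{q^{-1}}a\,x_1,\ ax_2,\ q),\qquad(x_1,\ \tau x_2,\ \tau q).
\end{equation}
Let $\calS_v$ be the scheme-theoretic intersection $\tOm_w\cap(C^v\times\bX\times\A^I)$. The first action gives an isomorphism over $\A^I$
\begin{equation}\label{eq:slice}
\tOm_w\cap(O_v\times\bX\times\A^I)\cong N_v^-\times\calS_v .
\end{equation}
The rest of this section proves the following theorem.

\begin{theorem}\label{thm:double}
Each $\calS_v$ is an irreducible Cohen--Macaulay variety, flat over $\A^I$, with geometrically reduced fibers of pure dimension $\ell(v)+\ell(w)$. Hence $\tOm_w$ is flat over $\A^I$. Its fiber at $(1,\dots,1)$ is $\Omega_w$, and its fiber at $0$ is the reduced union
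\[
\bigcup\,\{X_u\times X^{uw^{-1}} : uw^{-1}\text{ length-additive}\}.
\]
\end{theorem}

In finite type this degeneration is known. For $w=e$ it is due to Brion--Polo \cite[Theorem 16]{BP00}, and for general $w$ see \cite{GU26} and \cite[\S2.1]{KSS26}.

\subsection{Lemmata on Frobenius splittings}

In this subsection $\kk$ has characteristic $p>0$. A \defn{splitting} of a ring or scheme is an additive endomorphism $\phi$ of its functions with $\phi(f^pg)=f\phi(g)$ and $\phi(1)=1$. A closed subscheme is \defn{compatible} if $\phi$ preserves its ideal. Compatible subschemes are reduced, and they are closed under finite unions and scheme-theoretic intersections. An integral closed subscheme is compatible as soon as it is compatible on one open set that meets it. The proofs in \cite[\S\S1.1--1.2]{BK05} use no finiteness hypothesis.

Let $\phi_0$ be the standard splitting of a polynomial or Laurent polynomial ring. It sends a monomial to its $p$th root if that is a monomial, and to $0$ otherwise. It commutes with setting variables to zero and with invertible monomial substitutions.

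The next lemma expresses Mathieu's splitting of Schubert varieties in coordinates. Compare \cite{KuL02,KS14,Kat20}.

\begin{lemma}\label{lem:phi}
There is a splitting $\phi$ of $\kk[N]$ such that $\eta_\bi^*\phi=\phi_0\,\eta_\bi^*$ for every word $\bi$. Every $X^v\cap O_e\subseteq N$ is compatible with it.
\end{lemma}

\begin{proof}
Let $\bi$ have length $m$ and Demazure product $v$. First we check that $\pi_*\calO_{BS_\bi}=\calO_{X^v}$. For reduced words this follows from normality. In general, restriction to a reduced subword for $v$ retracts $\pi_*\calO_{BS_\bi}$ onto $\calO_{X^v}$. On an affine open set, the kernel is a prime lying over $0$ in a finite extension of domains, so it vanishes.

The variety $BS_\bi$ has an open chart $\A^m$ on which $\pi$ is $a\mapsto\eta_\bi(a)e$ and $D_j=\{a_j=0\}$. By (F3) there is an anticanonical section with divisor $\sum D_j+\operatorname{div}\pi^*p_\rho$. After scaling, it equals $a_1\cdots a_m\,\partial_1\wedge\dots\wedge\partial_m$ on the chart. Its $(p-1)$st power therefore defines a splitting of $BS_\bi$ that extends $\phi_0$ \cite[\S1.3]{BK05}. So $\phi_0$ preserves the subring
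\[
\Gamma(\pi^{-1}O_e,\calO)=\kk[X^v\cap O_e]=\eta_\bi^*\kk[N].
\]

Now let $f\in\kk[N]$ be homogeneous of degree $h$. For each $\bi$ there is a homogeneous $g$ of degree $h/p$ with $\eta_\bi^*g=\phi_0\eta_\bi^*f$, where $g=0$ if $p\nmid h$. The same $g$ works for all subwords of $\bi$, and it is unique once $\bi$ contains all words of length $h$. So one $g$ works for all words, and we call it $\phi(f)$. The axioms of a splitting can be checked after applying all the $\eta_\bi^*$. The ideal of $X^v\cap O_e$ is $\ker\eta_\bi^*$ for a reduced word $\bi$ of $v$, so $\phi$ preserves it.
\end{proof}

\begin{lemma}\label{lem:degree}
For $g\in\kk[a,b]$, let $\delta(g)$ be its degree in $a$ when it is written in the variables $a$ and $c=a+b$. If $\delta(g)\leq pd$, then $\delta(\phi_0(g))\leq d$, where $\phi_0$ refers to the variables $a,b$.
\end{lemma}

\begin{proof}
We may take $g=a^{pk+l}c^{pk'+l'}$ with $0\leq l,l'<p$ and $pk+l\leq pd$. Then $\phi_0(g)=a^kc^{k'}\phi_0(a^l(a+b)^{l'})$. Since $l'<p$, only the monomial $a^{l+l'}$ can contribute to the last factor, which is therefore $0$, $1$ or $a$. If it is $a$, then $l>0$, and so $k<d$.
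\end{proof}

\begin{proposition}\label{prop:splitting}
There is a splitting $\Phi$ of $\bX\times\bX\times\A^I$ compatible with every $\tOm_w$, every $X^v\times\bX\times\A^I$, every hyperplane $\{q_i=0\}$, and $\bX\times\{e\}\times\{0\}$.
\end{proposition}

\begin{proof}
{\em The open chart.} On $O_e\times O_e\times\A^I=N\times N\times\A^I$, give the point $(n,\ {}^qn\cdot m,\ q)$ the coordinates $(n,m,q)$. Let $\Phi$ be $\phi\otimes\phi\otimes\phi_0$ in these coordinates. By Lemma~\ref{lem:omega}, the listed subschemes are given here by the respective conditions
\[
m\in X^{w^{-1}}\cap O_e,\qquad n\in X^v\cap O_e,\qquad q_i=0,\qquad(m,q)=(1,0).
\]
They are compatible with $\Phi$ on this chart by Lemma~\ref{lem:phi}. They are integral and they meet the chart, so it remains only to extend $\Phi$.

{\em The extension.} Let $R_d=H^0(\calL_{d\rho})\otimes H^0(\calL_{d\rho})\otimes\kk[q]$, so that $\bX\times\bX\times\A^I=\Proj\bigoplus R_d$. It suffices to show that $\Phi(R_{pd})\subseteq R_d$. Indeed $\Phi$, taken to be zero in degrees prime to $p$, is then a splitting of the graded ring, and it induces a splitting of $\Proj$. By \eqref{eq:sections}, a function $f(n_1,n_2,q)$ lies in $R_d$ if and only if, for every $i$,
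\begin{equation}\label{eq:two}
\deg_xf(n_1\eta_i(x),n_2,q)\leq d\qquad\text{and}\qquad\deg_xf(n_1,n_2\eta_i(x),q)\leq d .
\end{equation}

For words $\bi,\bj$ put
\[
f_{\bi,\bj}:=f\big({}^{q^{-1}}\eta_\bi(a),\ \eta_\bi(a)\eta_\bj(b),\ q\big)\in\kk[a,b,q^{\pm1}].
\]
This is obtained by setting $(n,m)=(\eta_\bi(a),\eta_\bj(b))$ and then substituting $a_l\mapsto a_l/q_{i_l}$. Hence $\Phi(f)_{\bi,\bj}=\phi_0(f_{\bi,\bj})$. As the words vary, the points at which $f$ is evaluated are dense.

Append the letter $i$ to $\bj$, with a new variable. By density, the second condition in \eqref{eq:two} says that all the resulting polynomials have degree at most $d$ in that variable. The map $\phi_0$ turns a bound of $pd$ on this degree into a bound of $d$.

For the first condition, append $i$ to $\bi$ with variable $a_0$, and prepend $i$ to $\bj$ with variable $b_0$. The resulting polynomial is
\[
f\big({}^{q^{-1}}\eta_\bi(a)\cdot\eta_i(a_0/q_i),\ \ \eta_\bi(a)\,\eta_i(a_0+b_0)\,\eta_\bj(b),\ \ q\big).
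\]
By density, the first condition says that all these polynomials have degree at most $d$ in $a_0$ when $a_0+b_0$ is held fixed. Lemma~\ref{lem:degree} shows that $\phi_0$ again turns a bound of $pd$ into a bound of $d$.
\end{proof}

The last lemma is a case of a result of Schwede--Singh \cite[Appendix]{HMS14}.

\begin{lemma}\label{lem:CM}
Let $f\neq0$ be a regular function on an irreducible variety $V$. Suppose that $V$ has a splitting $\psi$ preserving the ideal $(f)$, and that $\{f\neq0\}$ is Cohen--Macaulay. Then $V$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
Let $(R,\mathfrak m)$ be the local ring at a closed point, and let $i<\dim R$. By local duality, $H^i_{\mathfrak m}(R)\cong H^i_{\mathfrak m}(fR)$ is dual to a finitely generated module that vanishes after inverting $f$. So it is killed by $f^{p^k-1}$ for large $k$. The map $fR\to fR$, $g\mapsto g^{p^k}$, has the left inverse $\psi^k$, so it is injective on $H^i_{\mathfrak m}(fR)$. But it is the map $fg\mapsto fg^{p^k}$ followed by multiplication by $f^{p^k-1}$, so it is also zero there. Hence $H^i_{\mathfrak m}(R)=0$.
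\end{proof}

\subsection{Flatness and the special fiber}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
{\em The slices.} By \eqref{eq:slice}, $\calS_v$ is integral. By Lemma~\ref{lem:omega}, the morphism
\begin{equation}\label{eq:param}
N_v^+\times X^{w^{-1}}\times\A^I\to\calS_v,\qquad(a,x,q)\mapsto({}^{q^{-1}}a\,v,\ a\dot vx,\ q)
\end{equation}
is an isomorphism over $\Gm^I$. The points $a\dot vx$ form a dense subset of $X^{v*w^{-1}}$, by (F3) applied to a concatenation of reduced words for $v$ and $w^{-1}$. So $\calS_v$ is a closed subvariety of $C^v\times X^{v*w^{-1}}\times\A^I$. It has dimension $\ell(v)+\ell(w)+r$, and its part over $\Gm^I$ is Cohen--Macaulay.

{\em The support of the special fiber.} Setting $q=0$ in \eqref{eq:param} shows that $\calS_v$ contains $\{v\}\times X^{v*w^{-1}}\times\{0\}$. At $q=0$ the group $N_v^-$ acts in \eqref{eq:actions} on the first factor only. So the part of the special fiber of $\tOm_w$ lying over $C_v$ has support exactly $C_v\times X^{v*w^{-1}}$. By monotonicity, the whole special fiber has support $\bigcup_vX_v\times X^{v*w^{-1}}$. This is the union in the theorem, because $v*w^{-1}=uw^{-1}$ for some $u\leq v$ with $uw^{-1}$ length-additive.

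The special fiber of $\calS_v$ therefore has support $\bigsqcup_{y\leq v}(C^v\cap C_y)\times X^{y*w^{-1}}$. By Lemma~\ref{lem:richardson}, its dimension is at most $\ell(v)+\ell(w)$.

{\em The singularities.} Suppose that $\kk$ has characteristic $p$. Since $C^v$ is open in $X^v$, Proposition~\ref{prop:splitting} gives a splitting of $\calS_v$ that preserves the ideals $(q_i : i\in I)$ and $(\prod_iq_i)$. So the special fiber is reduced, and $\calS_v$ is Cohen--Macaulay by Lemma~\ref{lem:CM}.

For characteristic $0$, view \eqref{eq:param} as a morphism to $C^v\times X^{v*w^{-1}}\times\A^I$. It is a morphism of schemes of finite type defined over $\ZZ$. Its scheme-theoretic image commutes with reduction modulo all but finitely many primes. Geometric reducedness and the Cohen--Macaulay property are constructible conditions on $\Spec\ZZ$, so both conclusions hold in characteristic $0$ as well.

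{\em The other fibers.} Consider the third action in \eqref{eq:actions}. Since $X^{v*w^{-1}}$ is projective, every nonempty closed invariant subset of $\calS_v$ meets the special fiber. Applying this to the locus where the fiber dimension exceeds $\ell(v)+\ell(w)$, we see that this locus is empty. As $\calS_v$ is Cohen--Macaulay and $\A^I$ is smooth, $\calS_v$ is flat over $\A^I$, with fibers of that pure dimension. The locus where the fiber is not geometrically reduced is then closed \cite[12.1.1]{EGA}, so it is empty for the same reason. The assertions about $\tOm_w$ follow from \eqref{eq:slice}.
\end{proof}

\section{Degenerations of Lusztig varieties and class formulas}\label{sec:lusztig}

Restricting $\tOm_w$ to the diagonal gives the $T$-invariant closed subscheme
\[
\tY_w:=\{(x,q) : (x,x,q)\in\tOm_w\}\subseteq\bX\times\A^I .
\]
Its fiber at $q(t)$ is $\calY_w(t)$, for every $t\in T$. By Theorem~\ref{thm:double}, its fiber at $0$ has the same support as $\calX_w$. We must show that this fiber is reduced and find where the family is flat.

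\subsection{Regular torus elements}

Fix $v\in W$ and set
\[
\calZ_v:=\tOm_w\cap(C^v\times C_v\times\A^I)\subseteq N_v^+\times N_v^-\times\A^I .
\]
The second action in \eqref{eq:actions} identifies $N_v^+\times\calZ_v$, over $\A^I$, with the open subset of $\calS_v$ where $x_2\in O_v$. So $\calZ_v$ is an irreducible variety, flat over $\A^I$, with geometrically reduced Cohen--Macaulay fibers of pure dimension $\ell(w)$. By Lemma~\ref{lem:omega} with the factors swapped, its fiber at $q\in\Gm^I$ is
\begin{equation}\label{eq:patch}
\{(a,b) : b^{-1}\,{}^qa\,v\in\dot vX^w\}\cong\dot v(X^w\cap O_e).
\end{equation}
These fibers are the translates of one of them under a torus that scales the coordinates of $N_v^+$ and fixes those of $N_v^-$. Thus $\calZ_v$ is a Gr\"obner degeneration of the Schubert patch $X^w\cap O_e$.

Let $\xi_j'$ be the coordinates on $N_v^+\times N_v^-$ from (F1), let $\gamma_j$ be their roots, and let $\xi_j$ be their transports to $N_v$ under multiplication. Write $|\gamma|$ for the positive root among $\pm\gamma$.

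\begin{proposition}\label{prop:local}
There is a $T$-equivariant morphism $\Lambda:N_v\times\A^I\to N_v^+\times N_v^-\times\A^I$ over $\A^I$ such that $\tY_w\cap(O_v\times\A^I)=\Lambda^{-1}(\calZ_v)$ as schemes, and
\begin{equation}\label{eq:triangular}
\Lambda^*\xi_j'=(1-q^{|\gamma_j|})\,\xi_j+(\text{a polynomial over $\kk[q]$ in coordinates of lower degree}).
\end{equation}
In particular $\Lambda$ is an isomorphism over $\Areg$, where it identifies $\tY_w\cap(O_v\times\A^I)$ with $\calZ_v$.
\end{proposition}

Over $\Gm^I$, the morphism $\Lambda$ is the Lang map $n\mapsto n^{-1}\,{}^qn$ in suitable coordinates. That regular semisimple Lusztig varieties are locally isomorphic to Schubert varieties is, in finite type, an observation of Lusztig; see \cite[\S1]{BHL25}. The proposition extends that isomorphism across the boundary of the torus.

\begin{proof}
Define $\Theta:N_v^-\times N_v^+\times N_v^+\times N_v^-\times\A^I\to N_v\times N_v\times\A^I$ by
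\[
\Theta(b',a',a,b,q)=(n_1,n_2,q)=\big(b'\cdot{}^{q^{-1}}a'\cdot a,\ \ {}^qb'\cdot a'\cdot b,\ \ q\big).
\]
This is an isomorphism. Indeed, factoring $n_1$ recovers $b'$ and ${}^{q^{-1}}a'\cdot a$. Then factoring $({}^qb')^{-1}n_2$ recovers $a'$ and $b$, and hence $a$.

The map $\Theta$ applies the actions \eqref{eq:actions} of $a'$ and then $b'$ to the point $(av,bv,q)$. So $\Theta^{-1}(\tOm_w)=N_v^-\times N_v^+\times\calZ_v$. Let $\Lambda(n,q)$ be the part $(a,b,q)$ of $\Theta^{-1}(n,n,q)$. Then $\Lambda$ is $T$-equivariant and $\Lambda^{-1}(\calZ_v)=\tY_w\cap(O_v\times\A^I)$.

It remains to compute the differential of $\Lambda$ at $n=1$. On the root space of $\gamma$, the equations $n_1=n_2=n$ linearize to
\[
q^{\gamma}a'+a=a'=n\quad(\gamma>0),\qquad\qquad b'=q^{-\gamma}b'+b=n\quad(\gamma<0).
\]
So $a=(1-q^{|\gamma|})n$ in the first case and $b=(1-q^{|\gamma|})n$ in the second. The remaining terms of $\Lambda^*\xi_j'$ are products of at least two coordinates, each of lower degree by homogeneity. This proves \eqref{eq:triangular}. Over $\Areg$ these equations can be solved for the $\xi_j$ by induction on degree.
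\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
Take the restriction of $\tY_w$ to $\Areg$. On each chart it inherits the stated properties from $\calZ_v$. Its fiber at $0$ is reduced and has the support of $\calX_w$, so it equals $\calX_w$.
\end{proof}

\subsection{Arbitrary elements}

We will use the following observation twice. Suppose that a closed subscheme of $\bX\times\A^1$ is flat over the local rings of $\A^1=\Spec\kk[s]$ at $0$ and at $1$. Dividing its structure sheaf by the $\kk[s]$-torsion gives an embedded degeneration with the same fibers at $0$ and $1$. This preserves $T$-invariance.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
{\em The equations.} Fix $v$ and let $J=\{j : \gamma_j(t)=1\}$. The fixed scheme of $t$ in $O_v$ is the affine space with coordinates $(\xi_j)_{j\in J}$, and it lies in $\calY_w(t)$.

Suppose that $J$ is finite, and let $A$ be the local ring of $\A^I$ at $q(t)$. We write $A[\,\cdot\,]$ for coordinate rings after base change to $A$. By \eqref{eq:triangular}, the $\Lambda^*\xi_j'$ for $j\notin J$ and the $\xi_j$ for $j\in J$ freely generate $A[N_v]$. For $j\in J$, write $\Lambda^*\xi_j'$ as a homogeneous polynomial $g_j$ in these generators. Then
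\begin{equation}\label{eq:presentation}
A[\tY_w\cap O_v]\cong A[\calZ_v][\xi_j : j\in J]\,\big/\,(\xi_j'-g_j : j\in J).
\end{equation}
So $\calY_w(t)\cap O_v$ is of finite type. It is cut out by $|J|$ homogeneous equations in a graded Cohen--Macaulay ring of dimension $\ell(w)+|J|$.

{\em Sufficiency.} Assume $\dim\calY_w(t)=\ell(w)$. Then $J$ is finite for every $v$, and the equations in \eqref{eq:presentation} form a regular sequence modulo the maximal ideal of $A$. The graded pieces of $A[\calZ_v][\xi_j : j\in J]$ are finitely generated and flat over $A$, hence free. A map of finite free $A$-modules that is injective modulo the maximal ideal has free cokernel. Dividing by one equation at a time, we find that \eqref{eq:presentation} is free over $A$.

Thus $\tY_w$ is flat over the local rings at $q(t)$ and at $0$. Pull it back along $s\mapsto s\cdot q(t)$ and remove the torsion.

{\em Necessity.} Let $\calF$ be a $T$-invariant embedded degeneration of $\calY_w(t)$ to $\calX_w$. The weight spaces of the coordinate ring of $\calF\cap(O_v\times\A^1)$ are finitely generated flat $\kk[s]$-modules. Hence
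\begin{equation}\label{eq:samechar}
\ch_v\calY_w(t)=\ch_v\calX_w .
\end{equation}
In particular the Hilbert function of $\calY_w(t)\cap O_v$ grows polynomially, which forces $J$ to be finite. So this chart is of finite type, and its dimension is determined by its Hilbert series. That dimension is $\dim(\calX_w\cap O_v)=\ell(w)$.

Regular elements satisfy the dimension condition by part (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Fiber dimension is constant in a flat projective family, so the condition is necessary. For sufficiency, consider
\[
\calM:=\{(F,g,q)\in G/B\times G\times\A^I : (gF,F,q)\in\tOm_w\}.
\]
The map $(F,g)\mapsto(gF,F)$ is smooth of relative dimension $\dim B$. By Theorem~\ref{thm:double}, $\calM$ is Cohen--Macaulay of pure dimension $\dim G+r+\ell(w)$. So the projective morphism $\calM\to G\times\A^I$ is flat over the open set where its fibers have dimension at most $\ell(w)$.

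Write $x=t\,u_1(c_1)\cdots u_m(c_m)$, where $t\in T$ and the $u_j$ are root subgroups. Pull $\calM$ back along the curve
\[
s\mapsto\big(t\,u_1(sc_1)\cdots u_m(sc_m),\ (s,\dots,s)\big).
\]
The fiber at $1$ is $\calY_w(x)$. The special fiber of $\tOm_w$ is stable under $T\times T$, so the fiber at $0$ equals that of $\tY_w$, which is $\calX_w$. Both have dimension $\ell(w)$, so the pullback is flat near $0$ and $1$. Remove the torsion.

For regular $x$, the dimension condition follows from \cite[Lemma 2.1]{HL25}, which says that the flags $F$ with $xF$ and $F$ in relative position exactly $w'$ form a variety of dimension $\ell(w')$.
\end{proof}

\subsection{Class formulas}

For a simple reflection $s$, the lifting property shows that $z\leq s*x$ if and only if $\min(z,sz)\leq x$. By induction on $\ell(y)$, there is an element $m(y,z)$ such that
\[
z\leq y*x\iff m(y,z)\leq x .
\]

\begin{lemma}\label{lem:hecke}
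For $a,b,x\in W$, the sum of $(-1)^{\ell(x)-\ell(z)+\ell(y)}$ over the pairs with $y\leq a$, $z\geq b$ and $m(y,z)=x$ equals $1$ if $b\leq a*x$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $H_x$ be the standard basis of the $0$-Hecke algebra, so that $H_s^2=-H_s$, and put $E_x=\sum_{x'\leq x}H_{x'}$. The lifting property gives $E_xE_s=E_{x*s}$, hence $E_yE_x=E_{y*x}$. So $H_s\mapsto-E_s$ defines an algebra involution, which exchanges $H_x$ and $(-1)^{\ell(x)}E_x$.

We have $E_yE_x=\sum_{m(y,z)\leq x}H_z$. By induction on $x$ this gives $E_yH_x=\sum_{m(y,z)=x}H_z$. Applying the involution,
\[
H_yE_x=\sum_{z:\ m(y,z)=x}(-1)^{\ell(x)-\ell(z)+\ell(y)}E_z .
\]
Sum over $y\leq a$, so that the left side becomes $E_{a*x}$, and take the coefficient of $H_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first equality is \eqref{eq:samechar}. For the second we use M\"obius inversion for compatibly split subschemes, following \cite{Knu09} and \cite{KSS26}.

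In characteristic $p$, restrict $\Phi$ to $\bX\times\{e\}\times\{0\}$. The resulting splitting of $\bX$ is compatible with every $X^z$. The integral scheme $X_y\times X^y$ agrees with the special fiber of $\tOm_e$ near the point $(y,y)$, so it is compatible with $\Phi$. Hence our splitting of $\bX$ is compatible with every $X_y$ too (compare \cite{KS14,Kat20}). So if $Z,Z'$ are finite unions of Richardson varieties, then $Z\cap Z'$ is a reduced union of Richardson varieties, and
\[
\ch_v(Z\cup Z')+\ch_v(Z\cap Z')=\ch_vZ+\ch_vZ' .
\]
The same holds in characteristic $0$, by reducing the given $Z,Z'$ modulo large primes.

It follows that there are series $\chi_{a,b}$, indexed by $a\leq v\leq b$, such that $\ch_vZ=\sum_{X_a^b\subseteq Z}\chi_{a,b}$ for every such $Z$. This applies to $\calX_w$ as well, since only finitely many of its components meet $O_v$. Now $X_a^b\subseteq\calX_w$ if and only if $b\leq a*w^{-1}$. By Lemma~\ref{lem:hecke} with $x=w^{-1}$, each $\chi_{a,b}$ has the same coefficient on both sides of the second equality.
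\end{proof}

\section{Subdivisions from Coxeter elements}\label{sec:subdiv}

Fix a Coxeter element $c$. We say that a function $f$ has \defn{weight} $\mu$ if $f(\tau x)=\mu(\tau)f(x)$ for all $\tau\in T$. We first show that the thick flag scheme contains the permutahedral variety that the thin one lacks.

\begin{proposition}\label{prop:toric}
Let $t\in T$ be regular. Each $\calY_{c^{-1}}(t)\cap O_v$ is an affine space with coordinates of weights $-v\alpha_i$, $i\in I$. Moreover $\calY_{c^{-1}}(t)$ is the closure of a single $T$-orbit, and this orbit lies in every $O_v$.
\end{proposition}

\begin{proof}
Let $\bi$ be a reduced word for $c^{-1}$. The coordinates of the simple roots give a left inverse to $\eta_\bi:\A^r\to N$. So $\eta_\bi$ is a closed immersion, and its image is $X^{c^{-1}}\cap O_e$. The first claim now follows from Proposition~\ref{prop:local} and \eqref{eq:patch}.

Thus each chart has an open dense $T$-orbit. The $T$-stable line joining $v$ and $vs_i$ lies in $\calY_{s_i}(t)\subseteq\calY_{c^{-1}}(t)$. So the charts at $v$ and $vs_i$ overlap, and their dense orbits coincide.
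\end{proof}

We write $\Pi_y^z(\lambda)$ when the base point is $\lambda$ in place of $\beta$.

\begin{lemma}\label{lem:cones}
For $v\in[y,z]$, the tangent cone of $\Pi_y^z$ at $v\beta$ is spanned by the weights of $\kk[X_y^z\cap O_v]$.
\end{lemma}

\begin{proof}
Let $\lambda$ be integral and regular dominant. The ring consists of fractions $f/p_{v\lambda}^d$, where $f$ is a section of $\calL_{d\lambda}$ on $X_y^z$. The weights of such sections lie in $d$ times the moment polytope $\Pi_y^z(\lambda)$. The fractions $p_{v'\lambda}/p_{v\lambda}$ with $v'\in[y,z]$ have the weights $v'\lambda-v\lambda$. This proves the lemma for $\lambda$.

So all the $\Pi_y^z(\lambda)$ have the same normal fan, with the same labelling of vertices. Write $\beta$ as a positive combination of such weights $\lambda$. The corresponding Minkowski sum has that normal fan and has the vertices $v\beta$, so it is $\Pi_y^z$.
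\end{proof}

Call the polytopes $\Pi_u^{uc}$ with $uc$ length-additive the \defn{cells}. As in Kapranov's work on Grassmannians \cite{Kap93}, our heights will be valuations of Pl\"ucker coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The statement does not involve $\kk$, so we take $\kk=\CC$.

{\em Local finiteness.} For a reduced expression $v=s_{i_1}\cdots s_{i_m}$,
\[
\beta-v\beta=\sum_j\langle\beta,\alpha_{i_j}^\vee\rangle\,s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}
\]
is a positive combination of $m$ positive roots. So for every $\mu\in\Pi_u^{uc}$, the height of $\beta-\mu$ is at least $\ell(u)\min_i\langle\beta,\alpha_i^\vee\rangle$. Hence a bounded set meets only finitely many cells. The same formula and $W$-invariance give $\Pi\subseteq v\beta+\sigma_v$, where $\sigma_v:=-\sum_i\RR_{\geq0}\,v\alpha_i$.

{\em The vertex cones.} By \eqref{eq:samechar} and Proposition~\ref{prop:toric}, the weights of $\kk[\calX_{c^{-1}}\cap O_v]$ are the points of the root lattice in $\sigma_v$, each with multiplicity one. So each component $X_u^{uc}$ has a dense $T$-orbit, and each cell has dimension $r$. Since $\calX_{c^{-1}}$ is reduced, each weight vector is nonzero on some component. By Lemma~\ref{lem:cones}, the tangent cones at $v\beta$ of the finitely many cells with that vertex cover $\sigma_v$.

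{\em The heights.} Let $K$ be the field of Puiseux series in $s$, and let $Y$ be the fiber of $\tY_{c^{-1}}$ at the $K$-point $q=(s,\dots,s)$. Proposition~\ref{prop:toric} applies over $K$. Choose a point $x$ in the dense orbit of $Y$, and put
\[
h(v,\lambda):=\val\frac{p_{v\lambda}}{p_\lambda}(x).
\]
This is finite and additive in $\lambda$, so it extends linearly to real weights.

Fix a cell $\Pi_u^{uc}$. By Lemma~\ref{lem:richardson}, a general point $x_u\in X_u^{uc}$ lies in $O_v$ exactly when $v\in[u,uc]$. On the chart $O_u$, our family is flat and of finite type over $\CC[[s]]$. So $x_u$ is the specialization of a $K$-point of the dense orbit, say $\tau x$ with $\tau\in T(K)$. Let $\theta_u$ be the linear function on weights given by $\theta_u(\mu)=\val\mu(\tau)$. For $\lambda$ integral and regular dominant,
\[
\val\frac{p_{v\lambda}}{p_{u\lambda}}(\tau x)=h(v,\lambda)-h(u,\lambda)+\theta_u(v\lambda-u\lambda)
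\]
is zero if $v\in[u,uc]$ and positive otherwise. By linearity, the same holds for the right side at $\lambda=\beta$. So the affine function $L_u(\mu):=h(u,\beta)+\theta_u(u\beta-\mu)$ satisfies
\begin{equation}\label{eq:heights}
L_u(v\beta)\leq h(v,\beta)\text{ for all }v\in W,\quad\text{with equality if and only if }v\in[u,uc].
\end{equation}
That is, every cell is the projection of a lower facet for the height function $v\beta\mapsto h(v,\beta)$.

{\em The intersections.} By \eqref{eq:heights}, the function $L_u-L_{u'}$ is nonnegative on $\Pi_u^{uc}$ and nonpositive on $\Pi_{u'}^{u'c}$. Among the vertices of either cell, it vanishes exactly at the common ones. So the intersection of the two cells is the convex hull of their common vertices, and it is empty or a face of each.

{\em The covering.} Let $F$ be a facet of a cell, and suppose that $F$ meets the interior of $\Pi$. Pick a vertex $v\beta$ of $F$, and a point $\mu$ in the relative interior of $F$ close to $v\beta$. Then $\mu$ is interior to $v\beta+\sigma_v$. The vertex cones cover $\sigma_v$, so $\mu$ lies in a second cell. By the previous step the two cells meet exactly in $F$, and so they lie on opposite sides of it.

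Let $U$ be the interior of $\Pi$ with all faces of codimension at least $2$ of all cells removed. By local finiteness, $U$ is connected and dense in $\Pi$, and the union of the cells is closed. We have just shown that this union meets $U$ in an open set. So it contains $U$, and hence equals $\Pi$.

{\em The faces.} The faces of a cell $\Pi_u^{uc}$ correspond to the $T$-orbit closures in $X_u^{uc}$. For $[y,z]\subseteq[u,uc]$, the irreducible subvariety $X_y^z$ is such a closure, so $\Pi_y^z$ is a face of dimension $\ell(z)-\ell(y)$. We show that there are no other faces.

Every orbit lies in some $C_y\cap C^z$, so every face has a Bruhat-least vertex $y\beta$ and a greatest vertex $z\beta$. The faces with given $y$ and $z$ are the faces of $\Pi_y^z$ that contain these two vertices, and they form an interval of the face lattice. Let $\epsilon(y,z)$ be the sum of $(-1)^{\dim F}$ over this interval. It is $(-1)^{\ell(z)-\ell(y)}$ if the interval consists of $\Pi_y^z$ alone, and $0$ otherwise. Euler's relation for $\Pi_y^z$, and the fact that Bruhat intervals are Eulerian \cite[\S2.7]{BB05}, give
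\[
\sum_{[y',z']\subseteq[y,z]}\epsilon(y',z')=1=\sum_{[y',z']\subseteq[y,z]}(-1)^{\ell(z')-\ell(y')} .
\]
By induction $\epsilon(y,z)=(-1)^{\ell(z)-\ell(y)}$, so every face is some $\Pi_y^z$. Finally, $[y,z]$ lies in an interval $[u,uc]$ with $uc$ length-additive if and only if $z\leq y*c$.
\end{proof}

\begin{thebibliography}{HHMP19}

\bibitem[AT10]{AT10} D.~Anderson and J.~Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra 323 (2010).

\bibitem[BB05]{BB05} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[BHL25]{BHL25} P.~Brosnan, J.~Hong and D.~Lee, \emph{Geometry of regular semisimple Lusztig varieties}, arXiv:2504.15868.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BP00]{BP00} M.~Brion and P.~Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000).

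\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[GU26]{GU26} R.~Gandhi and G.~Udell, \emph{A cubulation of the associahedron using a torus-equivariant degeneration of the brick variety}, arXiv:2610.23004.

\bibitem[HHMP19]{HHMP19} M.~Harada, T.~Horiguchi, M.~Masuda and S.~Park, \emph{The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand--Zetlin polytope}, Proc. Steklov Inst. Math. 305 (2019).

\bibitem[HL25]{HL25} X.~He and R.~La, \emph{Lusztig varieties for regular elements}, arXiv:2501.15827.

\bibitem[HMS14]{HMS14} J.~Horiuchi, L.~E.~Miller and K.~Shimomoto, \emph{Deformation of $F$-injectivity and local cohomology}, with an appendix by K.~Schwede and A.~K.~Singh, Indiana Univ. Math. J. 63 (2014).

\bibitem[Kap93]{Kap93} M.~Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. 16 (1993).

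\bibitem[Kas89]{Kas89} M.~Kashiwara, \emph{The flag manifold of Kac--Moody Lie algebra}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Kat20]{Kat20} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of Kac--Moody algebras}, Int. Math. Res. Not. (2020); arXiv:1707.03773.

\bibitem[Kim20]{Kim20} D.~Kim, \emph{Homology class of a Deligne--Lusztig variety and its analogs}, Int. Math. Res. Not. (2020).

\bibitem[KL79]{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem[Knu09]{Knu09} A.~Knutson, \emph{Frobenius splitting and M\"obius inversion}, arXiv:0902.1930.

\bibitem[KS14]{KS14} S.~Kumar and K.~Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014).

\bibitem[KSS26]{KSS26} A.~Knutson, M.~Sanchez and M.~Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

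\bibitem[KuL02]{KuL02} S.~Kumar and P.~Littelmann, \emph{Algebraization of Frobenius splitting via quantum groups}, Ann. of Math. 155 (2002).

\bibitem[Kum02]{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[Lia24]{Lia24} C.~Lian, \emph{The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties}, Int. Math. Res. Not. (2024).

\bibitem[LLS26]{LLS26} Z.~Lin, J.~Liu and S.~C.~C.~Sun, \emph{EL-shellability and Lusztig $K$-classes}, arXiv:2612.42190.

\bibitem[Mat88]{Mat88} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[Mat89]{Mat89} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989).

\bibitem[Rou16]{Rou16} G.~Rousseau, \emph{Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).

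\end{thebibliography}

\end{document}
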